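\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{algorithmic}
\begin{document}

\title{Taking the colours out of the complexity of Parys' recursive algorithm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Taking the colours out of Parys' algorithm}
\institute{}
\maketitle

\newcommand{\solve}{\textsc{Solve}}
\newcommand{\rais}{\textsc{Raise}}
\newcommand{\search}{\textsc{Search}}
\newcommand{\weak}{\textsc{Weak}}

\begin{abstract}
Lehtinen, Schewe and Wojtczak gave a recursive algorithm that separates the two players' dominions of size at most $k$ in a parity game with $h$ colours, using $h^{O(\log k)}$ calls.
In this note we obtain the same guarantee in time $O(m\,n^{\varepsilon}k^{C_\varepsilon})$ for every $\varepsilon>0$, on games with $n$ positions, $m$ edges and any number of colours. This is almost linear when $k=n^{o(1)}$.
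A simpler variant separates dominions of any size that decompose into $k$ attractors, in time $m\log n\,(\log h)^{O(\log k)}$.
\end{abstract}

\section{Introduction}

Parity games were first solved in quasi-polynomial time by Calude et al.~\cite{CJKLS17}. Parys~\cite{Par19} later achieved this by adding two precision parameters, $p_E$ and $p_O$, to Zielonka's recursion~\cite{Zie98}. His procedure \emph{separates} the even dominions with at most $p_E$ positions from the odd dominions with at most $p_O$ positions: it returns a set that contains all of the former and avoids all of the latter. With both parameters equal to the number $n$ of positions, this solves the game. Lehtinen, Schewe and Wojtczak~\cite{LSW19,LPSW22} obtained the same guarantee with $2^l\binom{h+l}{l}$ calls, where $h$ is the number of colours and $l$ is about $\log(p_Ep_O)$.

For $p_E=p_O=k$ and large $h$, this bound is $h^{\Theta(\log k)}$. Lifting algorithms~\cite{JL17,JMOT20} save a constant factor in the exponent, and universal trees are too large to save more~\cite{CDFJLP19}. In 2026, OpenAI's price search~\cite{Ope26b,Fea26} led to polynomial algorithms for parity games. The best explicit bound that we know of is $O(m+n^{40}h)$ operations for games with $m$ edges, derived by Comin~\cite{Com26} from an algorithm of Hajiaghayi and Mittal. These algorithms have no precision parameters, so their bounds are high powers of $n$ even when the dominions are tiny.

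We give a recursive algorithm that is polynomial in the precision and almost linear in the game. Let $1\le p_E,p_O\le n$ and $l=1+\lfloor\log p_E\rfloor+\lfloor\log p_O\rfloor$.

\begin{theorem}\label{thm:main}
The even dominions with at most $p_E$ positions can be separated from the odd dominions with at most $p_O$ positions deterministically in time
\[
m\cdot\Big(2+\frac{\log n}{l}\Big)^{O(l)} .
\]
For each $\varepsilon\in(0,1]$ the time is $O(m\,n^{\varepsilon}(p_Ep_O)^{C_\varepsilon})$, with $C_\varepsilon=O(\log(2/\varepsilon))$.
\end{theorem}

Up to a constant power, the second factor is the bound of~\cite{LSW19} with $h$ replaced by $\log n$. The time is $m^{1+o(1)}$ whenever $p_Ep_O=n^{o(1)}$. For instance, with $p_E=p_O=\log n$ and $\Theta(n)$ colours it is $m\,2^{O((\log\log n)^2)}$, where the bounds above are $m\,n^{O(\log\log n)}$ and $O(n^{41})$.

A simpler variant lets the precision count attractors, or \emph{blocks} (Section~\ref{sec:prelim}), rather than positions. It therefore also applies to large dominions.

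\begin{theorem}\label{thm:blocks}
The even dominions that have an attractor decomposition with at most $p_E$ blocks can be separated from the odd dominions that have one with at most $p_O$ blocks deterministically in time $m\log n\cdot(2+\log h)^{O(l)}$.
\end{theorem}

In particular, if both winning regions are known to decompose into $n^{o(1/\log\log n)}$ attractors, then they can be computed in time $m^{1+o(1)}$. Note, however, that we do not improve the bound for unrestricted games. For $p_E=p_O=n$, Theorem~\ref{thm:main} gives a polynomial of much higher degree than that of~\cite{Com26}.

We keep the pattern of~\cite{LSW19}, a large call between two small ones. The large call no longer steps down one colour at a time. It runs a binary search on the colours, in which different positions follow different branches. The test in this search reweights positions, an idea taken from OpenAI's quasi-polynomial algorithm for mean-payoff games~\cite{Ope26a}. For Theorem~\ref{thm:main} we cut the searches short and let the algorithm learn where to look. That argument, with wealth passed between calls, medians, and a random pivot in the analysis, adapts the price search~\cite{Ope26b} as presented in~\cite{LXF26,Com26}. There, wealth is held by tuples of positions. Here it is held by single positions, which is what keeps the work almost linear. We use no result of these preprints.

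\section{Preliminaries}\label{sec:prelim}

A parity game is a directed graph in which each position $v$ has a successor, belongs to Even or to Odd, and has a colour $\Omega(v)$. The owner of the current position picks the next one. Even wins an infinite play if the largest colour that recurs forever is even, and Odd wins otherwise. We may assume that colours lie in $[2..h]$ and that $h=O(n)$. An \emph{even dominion} is a set from which Even can win while keeping the play inside it, and \emph{odd dominions} are defined likewise. A player's \emph{attractor} of a set in a subgame consists of the positions from which that player can force a visit to the set. The number of moves needed is the \emph{rank} of the position. Logarithms are binary.

\paragraph{Levels.}
The set of \emph{levels} is $\Lambda=\{(-1)^jj : 0\le j\le h+2\}$, ordered as integers, with least element $\bot$ and greatest element $\top$. Position $v$ has the level $\kappa(v)=(-1)^{\Omega(v)}\Omega(v)$. We write $x\oplus y$ for whichever of the levels $x,y$ has the larger absolute value. This operation is associative, commutative and non-decreasing in each argument, and we apply it to vectors pointwise. For a positive level $g$, the levels of absolute value at most $g$ are those in $[1-g,g]$.

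The \emph{dual} game exchanges the players and negates all levels. The signs of the levels still alternate, which is all that our arguments use. Every notion defined for Even is defined for Odd by duality.

\paragraph{Attractor decompositions.}
Let $d$ be even and let $X$ be a subgame with colours at most $d$. A \emph{decomposition} of $X$ at level $d$ consists of Even's attractor $A$ in $X$ of the positions of colour $d$, and of sets $S_1,A_1,\dots,S_j,A_j$. With $X_1=X\setminus A$ and $X_{i+1}=X_i\setminus A_i$, we require that:
\begin{itemize}
\item $S_i$ is a non-empty subgame of $X_i$ that Odd cannot leave within $X_i$, has colours at most $d-2$, and comes with a decomposition at level $d-2$;
\item $A_i$ is Even's attractor of $S_i$ in $X_i$, and $X_{j+1}=\emptyset$.
\end{itemize}
Every even dominion has a decomposition at the least even level $d\ge h$~\cite{Zie98,JMT20}. The sets $X$ that get decomposed, each with its level, are its \emph{nodes}. Its \emph{blocks} are the non-empty sets $A$ and $A_i\setminus S_i$, over all nodes. For Theorem~\ref{thm:main} we split every block into singletons and call these the blocks. The lemmas of this section hold under either convention.

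Fix an even dominion $D$ and a decomposition. Order each node as $A$, $S_1$, $A_1\setminus S_1$, $S_2,\dots$, and order each attractor by rank. Nodes and blocks are then intervals. Let $d(v,v')$ be the level of the lowest node containing $v$ and $v'$, and let $d(v)=d(v,v)$. Even's strategy lowers the rank where it is positive, and otherwise stays in the lowest node of the current position. A \emph{move} $v\to v'$ is an edge from $D$ that this strategy allows. When Odd leaves a node or a set $X_i$, he goes to an earlier position. Hence every move satisfies
\begin{equation}\label{eq:move}
|\kappa(v)|\le d(v),\qquad\text{and}\qquad v'<v\ \text{ or }\ \kappa(v)=d(v)=d(v,v').
\end{equation}

\paragraph{Claims.}
An (even) \emph{claim} is a non-increasing map $z:D\to\Lambda$, constant on blocks, such that for all $v,v'\in D$ the number $M=\max(|z_v|,|z_{v'}|)$ satisfies
\[
M\ge d(v,v')-1,\qquad\text{and}\qquad M\le d(v,v')\ \text{ if }z_v\ne z_{v'} .
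\]
One can read $z_v$ as a promise by Even about the highest colour seen from $v$ onwards. The constant $\top$ is a claim, and no claim takes the value $0$. For a block $C$ with last position $c$, define
\[
z^C_v=d(v,c)\ \text{ for }v\le c,\qquad z^C_v=1-d(v,c)\ \text{ for }v>c .
\]

\begin{lemma}\label{lem:claims}
Let $z$ be a claim and $C$ a block with last position $c$.
\begin{itemize}
\item[a)] $z^C$ is a claim, and so is $\gamma\oplus z$ for every level $\gamma$.
\item[b)] $z_v\le\kappa(v)\oplus z_{v'}$ for every move $v\to v'$.
\item[c)] If $z_c>0$, then $z^C\le z$.
\item[d)] Suppose that $z_c=g>d(c)$, and let $N$ be the highest node of level below $g$ that contains $c$. Let $\hat z$ be $g$ on $N$ and $z^C$ elsewhere. Then $\hat z$ is a claim, $\hat z\le z$, and $\hat z=z$ on $N$ and on all positions before $N$.
\end{itemize}
\end{lemma}

\begin{proof}
a) We have $|z^C_v|\in\{d(v,c)-1,d(v,c)\}$ and $d(v,v')\le\max(d(v,c),d(v',c))$, which gives the lower bound on $M$. If this inequality is strict, then $c$ lies outside the lowest node containing $v$ and $v'$, so $z^C_v=z^C_{v'}$. This gives the upper bound. The map $z^C$ is non-increasing because nodes are intervals, and it is constant on a block because the positions of a block share their lowest node. Passing from $z$ to $\gamma\oplus z$ does not decrease $M$. If the values at $v$ and $v'$ still differ, then $|\gamma|<M$ and $M$ is unchanged.

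b) Suppose that $\kappa(v)=d(v,v')$. If $|z_{v'}|>\kappa(v)$, then $z_v=z_{v'}$, which is the right-hand side. Otherwise the right-hand side is $\kappa(v)$, and $|z_v|\le\kappa(v)$. Now suppose that $v'<v$. Then $z_v\le z_{v'}$, so we may assume that $\kappa(v)<0$ and $|\kappa(v)|>|z_{v'}|$. We get $|z_v|\ge d(v)-1\ge|\kappa(v)|>|z_{v'}|$. So $z_v$ is negative and at most $\kappa(v)$.

c) For $v\le c$ we have $z_v=M\ge d(v,c)-1$, and hence $z_v\ge d(v,c)$ by parity. For $v>c$, either $z_v=z_c>0$ or $|z_v|\le d(v,c)$. In both cases $z_v\ge1-d(v,c)$.

d) For $v\in N$ we have $d(v,c)<g$, so $z_v=g$. With c), this gives $\hat z\le z$. For $v'\notin N$ we have $d(v',c)\ge g$, so $\hat z$ is non-increasing, and $M\in\{d(v,v')-1,d(v,v')\}$ for $\hat z$ whenever $v\in N$. Pairs inside $N$ are trivial and pairs outside are covered by a), so $\hat z$ is a claim. For $v'$ before $N$, either $z_{v'}=g$ or $z_{v'}\le d(v',c)$, and in both cases $z_{v'}\le z^C_{v'}$. \qed
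\end{proof}

\paragraph{Boxes.}
A \emph{box} is a pair of vectors $L\le U$ that assign a level to each position. Position $v$ is \emph{active} if $L_v<U_v$. To \emph{freeze} $v$ at a level is to set both $L_v$ and $U_v$ to that level. An even claim $z$ \emph{fits} the box if $z\le U$ on $D$. Its \emph{support} and \emph{promoted support} are
\[
S=\{v\in D: z_v>L_v\},\qquad S^+=\{v\in S:z_v>d(v)\}.
\]
A vector $x$ \emph{satisfies} $z$ if $x\ge z$ on $D$. Dually, an odd claim $z$ fits if $z\ge L$, has support $\{v:z_v<U_v\}$, and is satisfied by $x$ if $x\le z$.

\begin{lemma}\label{lem:weak}
One can compute a vector $\weak(L,U)$ between $L$ and $U$ that satisfies every fitting claim, of either player, whose promoted support is empty. This takes time $O(m'\log n)$, where $m'$ edges leave active positions.
\end{lemma}

\begin{proof}
Consider the following game. At an inactive position $v$, the play stops with $L_v$. At an active position $v$, Odd may stop with $U_v$, and then Even may stop with $L_v$. If neither does, $\kappa(v)$ is recorded and the owner of $v$ moves. The payoff, which Even maximises, is the $\oplus$ of all recorded levels and of the stopping level, if any. Let $\weak(L,U)$ be the vector of values. It lies between $L$ and $U$.

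With sinks for the stopping levels, this is a weak parity game, and the usual algorithm~\cite{LT00,Cha08} computes its values. It repeatedly takes the remaining level of largest absolute value, assigns it to the attractor of that level for the player whom it favours, and removes this attractor. After sorting the levels, this takes linear time.

Let Even follow her strategy from $v_0\in D$ and stop as soon as the play is outside $S$. If the play stops at $v_j$, the stopping level is at least $z_{v_j}$, so the payoff is at least $z_{v_0}$ by Lemma~\ref{lem:claims}b). If the play is infinite with payoff $x$, choose $j$ with $v_{j+1}\ge v_j$, late enough for $x$ to have been recorded. By~\eqref{eq:move} and $S^+=\emptyset$ we have $\kappa(v_j)=d(v_j)\ge z_{v_j}$. Hence $z_{v_0}\le x\oplus z_{v_j}\le x\oplus\kappa(v_j)=x$. The argument for Odd is dual. \qed
\end{proof}

\section{The Algorithm}

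Each position has a weight $a_v>0$ for Even and the weight $1/a_v$ for Odd. The \emph{mass} of a subset $Y$ of a decomposed dominion is the sum, over the blocks $C$ that intersect $Y$, of the largest weight in $Y\cap C$ for the owner of the dominion. Mass is monotone and subadditive, and it is additive on sets that share no block.

Our procedures take a box and some budgets, and return a vector in the box. They aim to satisfy all \emph{admissible} claims, which are the following fitting claims.
\begin{itemize}
\item For $\solve(L,U,a,p,q,s,t)$: even claims whose support and promoted support have mass at most $p$ and $s$, and odd claims for which these masses are at most $q$ and $t$.
\item For $\rais(L,U,a,p,q)$: even claims that are constant and positive on their support, which has mass at most $p$, and odd claims whose support has mass at most $q$.
\end{itemize}
We compute $x=\solve(\bot,\top,1,p_E,p_O,p_E,p_O)$ and return $\{v:x_v>0\}$. The algorithm never sees a decomposition or a claim. Any call without active positions returns $L$ at once.

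\begin{algorithm}[t]
\caption{$\solve(L,U,a,p,q,s,t)$}
\begin{algorithmic}[1]
\IF{$sq<1$ and $pt<1$}
\STATE freeze each $v$ with $1/a_v>q$ at $U_v$, then each $v$ with $a_v>p$ at $L_v$
\RETURN $\weak(L,U)$
\ENDIF
\STATE if $sq<pt$, carry out the remaining lines in the dual game
\STATE $L:=\solve(L,U,a,p,q,2s/3,t)$
\STATE $L:=\rais(L,U,a,s,q)$
\RETURN $\solve(L,U,a,p,q,2s/3,t)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\rais(L,U,a,p,q)$}
\begin{algorithmic}[1]
\STATE if $pq<1$, return $\solve(L,U,a,p,q,p,q)$
\STATE $U:=\search(L,U,\{g\in\Lambda:g>0\})$
\RETURN $\rais(L,U,a,p,7q/8)$
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[t]
\caption{$\search(L,U,I)$, with $a,p,q$ taken from the enclosing $\rais$}
\begin{algorithmic}[1]
\STATE if $I=\emptyset$, return $L$
\STATE if the stopping rule applies, return $\max(L,\min(U,\max I))$
\STATE choose a probe $g\in I$
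\STATE $y:=\solve((1-g)\oplus L,\ (1-g)\oplus U,\ a,\ p,\ q,\ 3p/4,\ 3q/4)$
\STATE $a'_v:=a_v$ if $y_v>0$, and $a'_v:=2a_v$ otherwise
\STATE $x:=\solve(L,\ U,\ a',\ 4p/3,\ 2q/3,\ 4p/3,\ 2q/3)$
\STATE $P:=\{v:x_v\ge g\}$
\STATE $x^+:=\search$ on $\{j\in I:j>g\}$, with each $v\notin P$ frozen at $L_v$
\STATE $x^-:=\search$ on $\{j\in I:j<g\}$, with each $v\in P$ frozen at $\max(L_v,g)$
\RETURN $\max(x^+,x^-)$
\end{algorithmic}
\end{algorithm}

The dual game exchanges $L$ with $-U$, $a$ with $1/a$, $p$ with $q$, and $s$ with $t$. In $\solve$, the first small call deals with an initial part of the promoted support, $\rais$ promotes one node, and the second small call deals with the rest. In $\search$, lines 4--6 form a \emph{test}. Line 4 guesses the owner of most of each support, and this guess allows line 6 to work with a smaller product of budgets. The positions in $P$ \emph{pass} the test. Lines 8 and 9 modify separate copies of the box, so each active position stays active in exactly one of the two searches.

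In the \emph{exact variant}, used for Theorem~\ref{thm:blocks}, the probe is a middle element of $I$ and the stopping rule never applies.

\paragraph{The thrifty variant.}
For Theorem~\ref{thm:main}, each execution, or \emph{run}, of $\solve$ or $\rais$ also receives a table $W$ of positive \emph{wealths}, indexed by its active positions and by levels. It returns a non-negative table $\mu$, the \emph{bonus}, that is \emph{fair}: $\sum W\mu\le\sum W$, with entries multiplied pointwise. In the dual game the level index is negated. We regard searches as part of the enclosing run of $\rais$, so \emph{subcalls} are calls of $\solve$ or $\rais$. A subcall made by a search at recursion depth $i\ge0$ has \emph{index} $i$, and all other subcalls have index $0$. A position is active in at most three subcalls of each index.

Let $\beta=2^{113}$, and let the current run have $n_0$ active positions and total wealth $W_0$. For a level $j<\top$, let $j^+$ be the least positive level above $j$. The \emph{entries} of a search are the pairs $(v,j)$ with $v$ active in it and $j^+\in I$. The variant is defined by three rules.
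\begin{enumerate}
\item A search with $n_1$ active positions stops if its entries have total wealth at most $W_0n_1/(\beta n_0)$. We then call these entries \emph{skipped}. Otherwise its probe is a median of $j^+$ over its entries, weighted by wealth.
\item A subcall of index $i$ consists of $R_i=270i+1711$ runs on the same arguments. The first run receives $W$, restricted to its active positions. After a run with bonus $\mu^r$, the table is multiplied by $(1+\mu^r)/2$ for the next run. The subcall returns the coordinatewise median of the outputs and the bonus $\prod_r(1+\mu^r)/2$, extended by zero to inactive positions.
\item The bonus of a run is the sum of the bonuses of its subcalls, those of index $i$ scaled by $2^{-i-4}$, plus $\beta/2$ on each skipped entry.
\end{enumerate}
All bonuses are fair, by induction. Rule 2 never increases the total wealth. In rule 3, the subcalls contribute at most $3\sum_i2^{-i-4}W_0=3W_0/8$. The skipped entries contribute at most $W_0/2$, since stopped searches have disjoint active sets.

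The initial call has $W=1$ and consists of $R$ runs, combined as in rule 2, where $R$ is the least odd integer above $6\log(1+n|\Lambda|)$.

\section{Correctness}

We first describe how a run depends on its subcalls, for both variants at once. The \emph{density} of an admissible even claim is the function $\rho$ that equals $a_v/p$ on $S$ and $0$ elsewhere, increased by $a_v/s$ on $S^+$ in the case of $\solve$. For odd claims it is defined dually.

Let $z$ be admissible for a run, with density $\rho$. An \emph{offer} to a subcall is a claim on the same decomposition, possibly random, that is always admissible for the subcall with density at most $3\rho$, and is of one of two kinds:
\begin{itemize}
\item[i)] a fixed claim that agrees with $z$ on its own support;
\item[ii)] the claim $z^C$ for a random block $C$, where each block $C$ has probability at most $12\max_{v\in C}\rho(v)$.
\end{itemize}
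The subcall \emph{accepts} the offer if its output satisfies at least one possible value of the claim, and \emph{declines} it otherwise.

\begin{lemma}\label{lem:step}
If a run does not satisfy an admissible claim $z$, then either some subcall declines an offer, or the run is one of $\rais$, the claim is odd, and the positions $v\in S$ for which $(v,z_v)$ is skipped have mass above $q/8$.
\end{lemma}

\begin{proof}
We assume that all offers are accepted. To \emph{lay out} a set is to arrange its blocks, in order, as consecutive half-open intervals starting at $0$, with their masses as lengths.

\medskip\noindent\emph{The base case of $\solve$.}
A position with $1/a_v>q$ is in no admissible odd support, and one with $a_v>p$ is in no admissible even support. So $z$ still fits after the freezing, and its support has not grown. Each remaining active position has $a_v\ge1/q>s$ and $1/a_v\ge1/p>t$, so it is in no promoted support. Lemma~\ref{lem:weak} applies.

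\medskip\noindent\emph{The recursive case of $\solve$.}
By duality, let $sq\ge pt$. All offers in this case have density at most $3\rho/2$. An odd claim is offered unchanged to the three subcalls in turn. Each output satisfies it, so it continues to fit, with the same support.

Let $z$ be even. If $S^+$ has mass at most $2s/3$, we offer $z$ to the first subcall, and the later outputs can only be larger. Otherwise we lay out $S^+$ and let $C$ be the block that covers a uniform point of $[s/3,2s/3)$. Each block $C$ has probability at most $3\max_{v\in C}\rho(v)$. By Lemma~\ref{lem:claims}c), $z^C\le z$. So $z^C$ fits, its support lies in $S$, and its promoted support lies in the part of $S^+$ before $C$, which has mass at most $2s/3$. We offer $z^C$ to the first subcall and fix a block $C$ for which it is satisfied.

Next take $\hat z$ and $N$ from Lemma~\ref{lem:claims}d). Now $L\ge z^C$, so the support of $\hat z$ lies in $N\cap S\subseteq S^+$. There $\hat z$ is constant, positive and equal to $z$. We offer it to $\rais$. Afterwards $L\ge z$ on $C$ and before $C$. The promoted support of $z$ then has mass at most $s-s/3$, and we offer $z$ to the last subcall.

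\medskip\noindent\emph{Tests.}
Consider a test with probe $g$, in a box that $z$ fits with support $S'\subseteq S$. Let $r=p$ if $z$ is even and $r=q$ if it is odd. Call $v$ \emph{misplaced} if $z$ is even and $z_v<g$, or if $z$ is odd and $z_v\ge g$. We show:
\begin{quote}
$(*)$ If the misplaced part of $S'$ has mass at most $r/4$, then the vector $x$ of line 6 satisfies $z$.
\end{quote}
Let $\sigma\le r$ be the mass of $S'$, and suppose first that $\sigma>r/3$. Lay out $S'$ and let $C$ be the block that covers a uniform point of $[\sigma-r/3,\sigma-r/4)$, an interval of length $r/12$. The misplaced blocks come last, so $C$ is not one of them. Hence the claim $z'=(1-g)\oplus z$ is positive on $C$ if $z$ is even, and negative on $C$ if $z$ is odd. It fits the box of line 4, and its support there lies in $S'$, since $\oplus$ is monotone. By Lemma~\ref{lem:claims}c) or its dual, the same holds for $z^C$. The promoted support of $z^C$ lies before $C$, so it has mass at most $3r/4$. We offer $z^C$ in line 4, with density at most $7\rho/3$.

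It follows that $y$ has the sign of the owner of $z$ on all of $S'$, except on blocks of total mass at most $r/3$. This is trivially true when $\sigma\le r/3$. Under the weights $a'$, an even support therefore has mass at most $p+p/3$. An odd support has mass at most $q/2+q/6$. So we can offer $z$ in line 6, with density at most $3\rho$. This proves $(*)$.

\medskip\noindent\emph{The procedure $\rais$.}
If $pq<1$, we offer $z$ to the only subcall. So let $pq\ge1$.

Let $z$ be even and equal to $\ell>0$ on $S$. We show by induction on $|I|$ that a search with $\ell\in I$, whose box $z$ fits with support $S'\subseteq S$, satisfies $z$. This is clear if the search stops or $S'$ is empty. If $g\le\ell$, then nothing in $S'$ is misplaced, so $S'\subseteq P$ by $(*)$. For $g=\ell$, the vector $x^-$ then satisfies $z$. For $g<\ell$, the claim fits the box of line 8, and $x^+$ satisfies it. If $g>\ell$, the claim fits the box of line 9 with support $S'\setminus P$, and $x^-$ satisfies it. Thus $z$ fits the new box of $\rais$, and we offer it to the final subcall.

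Let $z$ be odd. Let $g^*$ be the largest positive level for which $\{v\in S:z_v\ge g^*\}$ has mass above $q/4$, and $g^*=\bot$ if there is none. We claim that $z$ fits, with support inside $S$, the box of every search whose interval contains a level above $g^*$. Neither line 8 nor line 9 increases $U$, and line 8 leaves $L$ unchanged. If the interval of line 9 contains a level above $g^*$, then $g>g^*$. In that case $(*)$ gives $g\le x_v\le z_v$ for all $v\in P$ in the dominion, so $z$ fits the box of line 9. This proves the claim, and by $(*)$ every test with $g>g^*$ satisfies $z$.

Take $v\in S$ with $z_v\ge g^*$, and follow the searches in which $v$ is active. Every probe that $v$ passes is at most $z_v$, whether or not it exceeds $g^*$. So the new value $U_v$ can exceed $z_v$ only if the last of these searches stops and has $\max I>z_v$. Each positive level below $\min I$ is at most a probe that $v$ passed. Hence $z_v^+\in I$, and $(v,z_v)$ is skipped. The positions of $S$ with $z_v<g^*$ have mass at most $3q/4$. So, unless the second alternative of the lemma holds, the new support has mass at most $7q/8$. We offer $z$ to the final subcall, with density at most $8\rho/7$. \qed
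\end{proof}

The recursion is finite, as Section~\ref{sec:analysis} shows. In the exact variant nothing is skipped, so by induction every call satisfies all admissible claims. The constant claim $\top$ on an even dominion with at most $p_E$ blocks is admissible for the initial call, and so is the constant claim $\bot$ on an odd dominion with at most $p_O$ blocks. This proves the separation in Theorem~\ref{thm:blocks}.

We turn to the thrifty variant, where blocks are singletons and mass is additive. Write $z^c$ for $z^{\{c\}}$. For an admissible claim $z$ with density $\rho$, the \emph{gain} of a bonus $\mu$ is
\[
\Gamma(\mu)=\sum_v\rho(v)\log\big(1+\mu(v,z_v)\big)+\sum_{v,c}\rho(v)\rho(c)\log\big(1+\mu(v,z^c_v)\big).
\]
Since $\sum_v\rho(v)\le2$, the coefficients in this expression sum to at most $6$.

\begin{lemma}\label{lem:gain}
Let $z$ be an admissible claim. A run that does not satisfy $z$ has gain at least $14$. A call with an odd number $R$ of runs that does not satisfy $z$ has gain at least $R$.
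\end{lemma}

\begin{proof}
The first statement implies the second. If the median fails at some position, then more than half of the runs fail there. At active positions the bonus of the call satisfies
\[
\log(1+\mu)\ge\sum_r\big(\log(1+\mu^r)-1\big).
\]
All gains are non-negative, so the gain of the call is at least $14R/2-6R=R$.

We prove the first statement by induction on the height of the recursion, using Lemma~\ref{lem:step}. In its second alternative, skipped entries $(v,z_v)$ carry coefficients that sum to more than $1/8$. The gain is then at least $\frac18\log(\beta/2)=14$.

Otherwise a subcall of some index $i$ declines an offer. Let $\mu'$ be its bonus. By induction, $\mu'$ has gain at least $R_i$ for every possible value of the offered claim. For an offer of the first kind, that gain is at most $9\Gamma(\mu')$, because the density grows by a factor of at most $3$. For an offer of the second kind, we average over the random position $c$. The two sums in the gain then contribute at most $3\cdot12$ and $9$ times the second sum in $\Gamma(\mu')$. In both cases $\Gamma(\mu')\ge R_i/45$. The bonus of the run is at least $2^{-i-4}\mu'$, so its gain is at least $R_i/45-6(i+4)\ge14$. \qed
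\end{proof}

The bonus of the initial call is fair for $W=1$, so its entries are at most $n|\Lambda|$. Its gain is therefore less than $R$ for every admissible claim. By Lemma~\ref{lem:gain} the initial call satisfies all of them, which proves the separation in Theorem~\ref{thm:main}.

\section{Analysis}\label{sec:analysis}

Let the \emph{load} be $\max(sq,pt)$ for $\solve$ and $pq$ for $\rais$. It never increases in a subcall. When $pq\ge1$, the subcalls of $\rais$ have load at most $8pq/9$. Two nested steps from $\solve$ to $\solve$ multiply the load by at most $2/3$. So the load drops to at most $8/9$ of its value in any three nested subcalls, until it is below $1$. The recursion thus has height $O(l)$, and the weights and budgets have $O(l)$ bits.

Each procedure needs the box only on its active positions and their successors. Apart from subcalls and tables, it therefore spends time $O(\log n)$ per edge leaving an active position. It remains to count how often a given position is active.

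In the exact variant, a position is active in $O(\log h)$ searches and subcalls of each run. It is thus active in $(2+\log h)^{O(l)}$ of them overall, which completes the proof of Theorem~\ref{thm:blocks}.

In the thrifty variant, each probe at least halves the wealth of the entries. A search at depth $i$ therefore has wealth at most $2^{-i}W_0$, and if it does not stop, it has fewer than $\beta2^{-i}n_0$ active positions. In other words, long searches occur only on small sets. Consider a run of height at most $H$ with at most $n_0$ active positions. Let $f(H,n_0)$ be the largest possible number of runs within it in which one position is active. Then $f(0,n_0)\le1$, $f(H,n_0)=0$ for $n_0<1$, and
\[
f(H,n_0)\le1+\sum_{i\ge0}3R_i\,f(H-1,\beta2^{-i}n_0).
\]
For $0<\varepsilon\le1$ we have $\sum_i(i+1)2^{-i\varepsilon}\le4/\varepsilon^2$. An induction on $H$ gives
\[
f(H,n_0)\le(K/\varepsilon^2)^H\,n_0^{\varepsilon}
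\]
for an absolute constant $K$. Including the $R=O(\log n)$ initial runs, each position is active in at most
\begin{equation}\label{eq:runs}
F=O(\log n)\cdot(2/\varepsilon)^{O(l)}\,n^{\varepsilon}
\end{equation}
runs, and in $O(\log n)$ searches per run.

We store the row of a table at position $v$ as a step function of the level. Each stopped search in which $v$ is active adds at most two breakpoints, so there are $O(F)$ of them. All entries are dyadic rationals. They are built by additions and multiplications that use each earlier bonus at most once, so they have $O(F\log n)$ bits. Weighted medians are found by sorting breakpoints. The tables thus cost $(F\log n)^{O(1)}$ per position, and the total time is $m\,(F\log n)^{O(1)}$.

Rescaling $\varepsilon$ in~\eqref{eq:runs} gives the second bound of Theorem~\ref{thm:main}. For the first bound, take $\varepsilon=l/(l+\log n)$. Then $n^{\varepsilon}\le2^l$, and $\log n\le(2+(\log n)/l)^l$. This completes the proof.

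\begin{remark}
Lehtinen, Schewe and Wojtczak observed that the calls of their algorithm form a universal tree. A universal tree for $k$ leaves and height $d$ has at least $\binom{\lfloor\log k\rfloor+d-1}{\lfloor\log k\rfloor}$ leaves~\cite{CDFJLP19}. For $k\ge2$ and $d=\Theta(h)\ge k$ this is $h^{\Omega(\log k)}$. Already in the exact variant, a position takes part in only $(\log h)^{O(\log k)}$ calls. There is no conflict, since the calls in which a position takes part depend on the outcomes of its earlier tests.
\end{remark}

\section{Conclusion}

The guarantee of the recursive algorithms of Parys and of Lehtinen, Schewe and Wojtczak can be obtained in time polynomial in the precision and almost linear in the game, whatever the number of colours. Like those algorithms, ours only separates dominions: when the precision is too small, it does not certify its answer.

The bound one would most like is $m\,(p_Ep_O\log n)^{O(1)}$, with a small degree and with the precision counting blocks. We fall short of this in three ways. The factor $n^{\varepsilon}$ remains, because each test needs a whole support in the same branch of the search. Lemma~\ref{lem:gain} needs singleton blocks, so Theorem~\ref{thm:blocks} is not polynomial in the precision. Finally, the constants are very large, so the older algorithms remain preferable when there are few colours.

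\end{document}
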